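\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\sgn}{\mathrm{sign}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\MC}{\textsc{Max-Cut}}

\title{Diffuse Averages and their Applications to\\ Max-Cut with Noisy Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Goemans--Williamson algorithm approximates \MC\ within a factor $\alpha\approx0.878$, and no larger constant is possible under the Unique Games Conjecture. Suppose that every vertex also comes with a prediction of its side in an optimal cut, correct independently with probability $\frac12+\eps$. Cohen-Addad, d'Orsi, Gupta, Lee and Panigrahi showed that such predictions raise the ratio to $\alpha+\widetilde\Omega(\eps^4)$. This leaves open the right exponent of $\eps$.

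We show that the exponent is zero. For every $\delta>0$ we give a polynomial time algorithm with ratio $\alpha+\Omega_\delta(\eps^\delta)$ on all weighted graphs. The main ingredient is a dichotomy for the degree-4 sum of squares relaxation. Either a solution can be rounded with a noticeable gain over $\alpha$, or it is undecided about averages that are spread over so many vertices that very weak predictions reveal them. We construct these averages with a random walk on the edges that simulates alternating projections. The dichotomy also gives a result without predictions: hyperplane rounding of the degree-4 relaxation, followed by one round of local moves, has ratio $\alpha+n^{-o(1)}$ on $n$-vertex graphs.
\end{abstract}

\section{Introduction}

In the \MC\ problem we are given a graph with non-negative edge weights, and we look for a bipartition of the vertices that cuts as much weight as possible. Goemans and Williamson \cite{GW} rounded a semidefinite relaxation with a random hyperplane and obtained the approximation ratio
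\[
\alpha=\min_{0<\theta\le\pi}\frac{\theta/\pi}{(1-\cos\theta)/2}=0.8785\ldots
\]
Under the Unique Games Conjecture, every larger constant ratio is NP-hard to achieve \cite{KKMO,MOO}.

A recent line of work asks how much this barrier depends on having no information about the optimum \cite{BEX,CDGLP,GMM}. Fix an optimal cut $x^*\in\{\pm1\}^n$. We call $Y\in\{\pm1\}^n$ a vector of \emph{$\eps$-noisy predictions} if its coordinates are independent and $\Pr[Y_i=x_i^*]=\frac12+\eps$. The algorithm receives the graph, $\eps$ and $Y$. Cohen-Addad, d'Orsi, Gupta, Lee and Panigrahi \cite{CDGLP} achieved the ratio $\alpha+\widetilde\Omega(\eps^4)$ in this model.

Their algorithm splits the vertices by degree. At a vertex with many more than $1/\eps^2$ neighbors, the average prediction over the neighbors is accurate. On the remaining vertices the predictions are ignored, and the gain comes from local improvement for bounded degree graphs. This approach gains only what local improvement gains at degree $1/\eps^2$. It does not tell us whether a polynomial loss in $\eps$ is inherent.

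\subsection{Our Results and Techniques}

\paragraph{Noisy Predictions.} Our main result is that no polynomial loss is needed.

\begin{theorem}\label{thm:main}
For every $\delta>0$ there are a constant $c_\delta>0$ and a randomized algorithm with the following guarantee. Given a weighted graph, $\eps\in(0,\frac12]$ and $\eps$-noisy predictions, it outputs a cut of expected value at least $(\alpha+c_\delta\,\eps^\delta)\cdot\OPT$. Its running time is bounded by a polynomial in the input size that does not depend on $\eps$.
\end{theorem}

The expectation is over the predictions and the coins of the algorithm. For $\eps=1/n^2$ the predictions are within total variation distance $1/n$ of uniformly random signs. Hence, under the Unique Games Conjecture and $\mathsf{NP}\not\subseteq\mathsf{BPP}$, the gain of an algorithm with such a running time must tend to $0$ with $\eps$. Theorem~\ref{thm:main} says that it can do so more slowly than any given power.

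The theorem also covers the model in which each $x_i^*$ is revealed independently with probability $\eps$. Filling in the missing labels at random produces $\frac\eps2$-noisy predictions.

\paragraph{Rounding without Predictions.} Section~\ref{sec:round} describes a simple rounding of the degree-4 sum of squares relaxation: cut by a random hyperplane, then move a random subset of the vertices that would gain from moving. Our analysis gives the following bound for it.

\begin{theorem}\label{thm:plain}
For every $\delta>0$ there is $c_\delta>0$ such that this rounding has approximation ratio at least $\alpha+c_\delta\,n^{-\delta}$ on every weighted graph with $n$ vertices.
\end{theorem}

The rounding does not depend on $\delta$, so its ratio is $\alpha+n^{-o(1)}$. The earlier gains that we know of for general graphs are inverse polynomial in $n$. They come from taking $d=n$ in results for graphs of degree $d$ \cite{FKL,HK}.

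\paragraph{Remark.} The constants $c_\delta$ come from a regularity lemma and decay extremely fast as $\delta\to0$. We do not determine the best subpolynomial rate in either theorem. We also use mutual independence of the predictions, and make no claim for predictions that are only pairwise independent.

\subsection{Overview}

\subsubsection{Solutions that Resist Rounding}
Hyperplane rounding is tight when the vectors $v_i,v_j$ on a typical edge have inner product close to $-\rho$, where $\rho=0.6891\ldots$. The component of $v_j$ orthogonal to $v_i$ then has squared length close to $1-\rho^2$. Fix $i$ and split these components into two parts. The first lies in a common subspace of dimension at most $D$. The second has second moment at most $1/D$ in every direction, as $j$ ranges over the neighbors of $i$.

If local moves gain little, the third moments of these components nearly vanish. A degree-4 inequality then bounds the mean squared length of the first part by about $(1-\rho)^2$. This leaves at least about $2\rho(1-\rho)$ for the second part. Since $\rho>\frac12$, we have $\rho+2\rho(1-\rho)>1$. In words, the correlation along an edge and the mass of the spread-out part add up to more than $1$. We call such a solution \emph{dispersed}. The details are in Section~\ref{sec:round}.

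\subsubsection{From Dispersion to Diffuse Averages}
To see why $1$ is the threshold, suppose that each $v_i$ is the normalized indicator of a set of features. Along an edge, a $\rho$ fraction of the features is kept, and the others are replaced by fresh ones. Then the two quantities add up to $1$, and correlations need not travel far. In a dispersed solution, we show that they must.

We place a subspace of constant dimension at every vertex, and project back and forth between the two subspaces on an edge. Dispersion forces many of these projections to correlate with the spread-out part. A random walk of constant length unfolds this sequence from one edge onto the graph. Each correlation then makes the starting vertex of the walk harder to guess by a factor of order $D$. With $N$ correlations we obtain averages of the vectors that have constant length, although every vertex has weight only $O(D^{-N})$ in them. Section~\ref{sec:walk} has the details. Such averages cannot exist when $D^N\gg n$, and this proves Theorem~\ref{thm:plain}.

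\subsubsection{Using the Predictions}
When $D^N\gg1/\eps^2$, the predictions estimate these averages of $x^*$ accurately. However, the averages depend on the solution of the relaxation, which may have nothing to do with $x^*$. We therefore run online gradient descent over all solutions of nearly optimal value. Either some iterate is not dispersed, and we round it, or the averages we have collected capture a constant part of what we do not yet know about $x^*$. The second case occurs only a constant number of times in expectation. This is carried out in Section~\ref{sec:pred}.

\subsection{Related Work}

The closest earlier result is that of \cite{CDGLP}, and we follow it in estimating averages of $x^*$ from the predictions. Bampis, Escoffier and Xefteris \cite{BEX} studied predictions for dense instances. Ghoshal, Makarychev and Makarychev \cite{GMM} obtained nearly optimal solutions on instances of large average degree.

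Feige, Karpinski and Langberg \cite{FKL} introduced local improvement after hyperplane rounding, and gained $\Omega(1/d^4)$ on graphs of degree $d$. Hsieh and Kothari \cite{HK} improved this to $\Omega(1/(d^2\log d))$. Our Lemma~\ref{lem:tight} follows these papers in looking at vertices close to the hyperplane, and follows \cite{HK} in using the arcsine series. Chang, Ghoshal and Lee \cite{CGL} used triangle inequalities to gain $2^{-O(D)}$ when the whole solution has dimension $D$. We need a gain that is polynomial in $1/D$ when only a part of each neighborhood has dimension $D$. This is where we use degree-4 constraints.

Section~\ref{sec:walk} draws on the geometry of two projections \cite{Hal}, and on the energy increment argument behind strong regularity lemmas \cite{AFKS,Tao}. Section~\ref{sec:pred} uses online gradient descent \cite{Zin} and a simulation by randomized response \cite{KOV}. We prove everything that we need from these sources.

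\section{Rounding for Max-Cut via Third Moments}\label{sec:round}

In this section we describe the relaxation and its rounding, and we identify the solutions on which the rounding may gain little.

\subsection{SDP Relaxation and Rounding Algorithm}

We remove loops, edges of weight zero and isolated vertices. Let $e=(i,j)$ be an edge chosen with probability proportional to its weight and oriented at random. We write $\mu$ for its distribution, $\bar e=(j,i)$ for its reverse, and $\nu$ for the distribution of either endpoint. The symbols $\E_e$ and $\E_i$ refer to $\mu$ and $\nu$, and $\E_{j|i}$ is the expectation over $j$ given $i$. The value of a cut $x\in\{\pm1\}^n$ is $\val(x)=\E_e(1-x_ix_j)/2$, so $\OPT\le1$.

A \emph{solution} of the degree-4 relaxation is a linear functional $\pE$ on polynomials of degree at most $4$, taken modulo $x_i^2=1$, such that
\[
\pE[1]=1,\qquad \pE[f^2]\ge0\quad\text{whenever }\deg f\le2 .
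\]
Its value is $\val(\pE)=\pE[\val(x)]$. Evaluation at a cut is a solution. Every solution satisfies the Cauchy--Schwarz inequality for polynomials of degree at most $2$. In particular, it gives every monomial a value in $[-1,1]$. There are unit vectors $v_0,v_1,\dots,v_n$ with $\ip{v_0}{v_i}=\pE[x_i]$ and $\ip{v_i}{v_j}=\pE[x_ix_j]$.

The rounding has two steps.
\begin{enumerate}
\item Draw a standard Gaussian vector $g$ and set $x_i=\sgn\ip{g}{v_i}$.
\item Let $W_i=x_i\,\E_{j|i}x_j$ and $\gamma=\E_i\max(W_i,0)$. Flip each vertex with $W_i>0$ independently with probability $\gamma/2$.
\end{enumerate}
The \emph{gain} of $\pE$ is the expected value of the output minus $\alpha\,\val(\pE)$. As is customary, we describe our algorithms with exact solutions of semidefinite programs and exact eigendecompositions.

\subsection{Analysis of the Algorithm}

For $e=(i,j)$ put
\[
r_e=-\ip{v_i}{v_j},\qquad z_e=v_j+r_ev_i .
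\]
Then $z_e\perp v_i$ and $\|z_e\|^2=1-r_e^2$. Define the second and third moments
\[
Z_i=\E_{j|i}\,z_ez_e^{\top},\qquad T_i=\E_{j|i}\,z_e^{\otimes3}.
\]
Tensors carry the Euclidean norm. Fix $D\ge1$. Let $\ell_e$ be the projection of $z_e$ onto the eigenspaces of $Z_i$ with eigenvalue at least $1/D$, and let $u_e=z_e-\ell_e$. Both are orthogonal to $v_i$, and
\begin{equation}\label{eq:u}
\ip{u_e}{v_j}=\|u_e\|^2\le1,\qquad
\E_{j|i}\ip{u_e}{w}^2\le\frac{\|w\|^2}{D}\quad\text{for all $i$ and all vectors $w$.}
\end{equation}

\begin{definition}
A solution is \emph{$D$-dispersed} if $\E_e|r_e|+\E_e\|u_e\|^2\ge1.1$.
\end{definition}

This property can be tested in polynomial time. The main result of the section is the following.

\begin{theorem}\label{thm:round}
There is an absolute constant $c_0\in(0,1]$ such that, for every $D\ge1$, a solution that is not $D$-dispersed has gain at least $c_0D^{-16}$.
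\end{theorem}

Let $\theta_0=2.331\ldots$ be the minimizer in the definition of $\alpha$, and let $\rho=-\cos\theta_0=0.6891\ldots$. The theorem follows from two lemmas. The constants hidden by $O(\cdot)$ in this section are absolute.

\begin{lemma}\label{lem:tight}
If the gain is at most $\Delta\in(0,1]$, then $\E_e|r_e-\rho|=O(\Delta^{1/4})$ and $\E_i\|T_i\|=O(\Delta^{1/8})$.
\end{lemma}

\begin{proof}
Flipping $i$ alone increases the value by $2\nu_iW_i$. If we add these increments over all flipped vertices, we overcount by at most twice the weight of the edges with both ends flipped. So, given $g$, the second step gains at least $2(\gamma/2)\gamma-2(\gamma/2)^2=\gamma^2/2$ in expectation. The first step cuts $e$ with probability $\arccos(-r_e)/\pi$. Let
\[
\sigma(r)=\frac{\arccos(-r)}\pi-\alpha\,\frac{1+r}2\ \ge0 .
\]
The gain is at least $\E_e\sigma(r_e)+\E_g\gamma^2/2$. Hence $\E_e\sigma(r_e)\le\Delta$ and $\E_g\gamma\le\sqrt{2\Delta}$.

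Call $e$ \emph{acute} if $r_e<0$. On $[0,1]$ the function $\sigma$ vanishes only at $\rho$, where $\sigma''>0$, so $(r-\rho)^2=O(\sigma(r))$. For $r<0$ we have $(1+r)/2\le\arccos(-r)/\pi$, so $\sigma(r)\ge(1-\alpha)\arccos(-r)/\pi$. It follows that
\begin{equation}\label{eq:slack}
\E_e\big[(r_e-\rho)^2\,\mathbf 1_{r_e\ge0}\big]=O(\Delta),\qquad
\Pr_{e,g}[e\text{ is acute and }x_i\ne x_j]=O(\Delta).
\end{equation}

Let $\hat z_e=0$ if $e$ is acute or $z_e=0$, and let $\hat z_e=z_e/\|z_e\|$ otherwise. With $\sgn\,0=0$, put
\[
b_i=\Pr_{j|i}[e\text{ is acute}],\qquad H_i=\E_{j|i}\,\sgn\ip{g}{\hat z_e}.
\]
Say that $e$ is \emph{exceptional} if it is acute and $x_i\ne x_j$, or if it is not acute and $x_j\neq\sgn\ip{g}{\hat z_e}$. Then
\[
|W_i-(b_i+x_iH_i)|\le2\Pr_{j|i}[e\text{ is exceptional}].
\]
Let $t=\Delta^{1/4}$, and let $\mathcal C_i$ be the event $|\ip{g}{v_i}|\le t$. If $0\le r_e\le0.9$, $e$ is exceptional and $\mathcal C_i$ holds, then $|\ip{g}{\hat z_e}|\le3t$. The two Gaussians are independent, so this has probability $O(t^2)$. By \eqref{eq:slack}, the remaining edges contribute $O(\Delta)$ to the probability that $e$ is exceptional.

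The variable $H_i$ is symmetric and independent of $\ip{g}{v_i}$. Counting the contribution of $i$ to $\gamma$ only on $\mathcal C_i$, we get
\[
\sqrt{2\Delta}\ \ge\ \E_g\gamma\ \ge\ \Omega(t)\cdot\E_i\big[b_i+\E_g|H_i|\big]-O(t^2+\Delta).
\]
Thus $\E_i[b_i+\E_g|H_i|]=O(\Delta^{1/4})$. Together with \eqref{eq:slack}, this gives the first claim.

For the second claim, let $e,e'$ be independent edges out of $i$. The Taylor coefficients of the arcsine are non-negative, and $\E\ip{\hat z_e}{\hat z_{e'}}^p=\|\E_{j|i}\hat z_e^{\otimes p}\|^2$ for every $p\ge1$. Therefore
\[
\E_g|H_i|\ \ge\ \E_gH_i^2=\frac2\pi\,\E\arcsin\ip{\hat z_e}{\hat z_{e'}}\ \ge\ \frac1{3\pi}\big\|\E_{j|i}\hat z_e^{\otimes3}\big\|^2 .
\]
So $\E_i\|\E_{j|i}\hat z_e^{\otimes3}\|=O(\Delta^{1/8})$. Finally, every edge satisfies $\|z_e^{\otimes3}-(1-\rho^2)^{3/2}\hat z_e^{\otimes3}\|=O(|r_e-\rho|)$, and we apply the first claim.
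\end{proof}

The next lemma is the only place where the analysis of the rounding uses degree $4$.

\begin{lemma}\label{lem:sos}
Every solution satisfies
$\E_e\big[(1-r_e)\|\ell_e\|^2\big]\le\E_e(1-r_e)^3+4D^2\,\E_i\|T_i\|$.
\end{lemma}

\begin{proof}
Fix $i$ and index the edges out of $i$ by their other endpoint. Below, $j,k,l$ are independent neighbors of $i$, each drawn from the conditional distribution. Let $R$ be the inverse of $Z_i$ on the eigenspaces with eigenvalue at least $1/D$, and zero on the other eigenspaces. Then $\|R\|\le D$. With $c_{jk}=\ip{z_j}{Rz_k}$ we have $\ell_j=\E_kc_{jk}z_k$. The linear polynomials
\[
\mathsf z_j=x_j+r_jx_i,\qquad \mathsf l_j=\E_kc_{jk}\mathsf z_k
\]
correspond to the vectors $z_j$ and $\ell_j$.

Let $a=1-r_j$. Modulo $x_i^2=x_j^2=1$ we have $\frac12(x_i+x_j)^2=a+x_i\mathsf z_j$. Also $\pE[x_i\mathsf z_j]=\pE[x_i\mathsf l_j]=0$ and $\pE[\mathsf z_j\mathsf l_j]=\pE[\mathsf l_j^2]=\|\ell_j\|^2$. Hence
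\begin{equation}\label{eq:sos}
0\le\pE\big[(a+x_i\mathsf z_j)(ax_i-\mathsf l_j)^2\big]=a^3-a\|\ell_j\|^2+\pE[x_i\mathsf z_j\mathsf l_j^2].
\end{equation}
We average the last term over $j$:
\[
\E_j\pE[x_i\mathsf z_j\mathsf l_j^2]=\E_{k,l}\,\pE\big[(\mathsf z_k\mathsf z_l)(x_i\mathsf w_{kl})\big],
\qquad\text{where }\mathsf w_{kl}=\E_jc_{jk}c_{jl}\mathsf z_j .
\]
The vector of the linear polynomial $\mathsf w_{kl}$ is the contraction of $T_i$ with $Rz_k$ and $Rz_l$. So $\pE[(x_i\mathsf w_{kl})^2]=\pE[\mathsf w_{kl}^2]\le D^4\|T_i\|^2$. The absolute values of the coefficients of $(\mathsf z_k\mathsf z_l)^2$ sum to at most $16$, so $\pE[(\mathsf z_k\mathsf z_l)^2]\le16$. By Cauchy--Schwarz, the average is at most $4D^2\|T_i\|$. Averaging \eqref{eq:sos} over $j$ and $i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Suppose that the gain is at most $\Delta=c_0D^{-16}$, so that $D^2\Delta^{1/8}=c_0^{1/8}$. Lemmas~\ref{lem:tight} and~\ref{lem:sos} give $\E_e\|\ell_e\|^2\le(1-\rho)^2+O(c_0^{1/8})$. Since $\|u_e\|^2=1-r_e^2-\|\ell_e\|^2$,
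\[
\E_e|r_e|+\E_e\|u_e\|^2\ \ge\ \rho+2\rho(1-\rho)-O(c_0^{1/8})\ \ge\ 1.117-O(c_0^{1/8}).
\]
If $c_0$ is small enough, the solution is therefore $D$-dispersed.
\end{proof}

\section{Diffuse Averages via Alternating Projections}\label{sec:walk}

In this section we show that the vectors of a dispersed solution are correlated across sets of far more than $D$ vertices.

\begin{definition}
A real matrix $B$, with rows indexed by oriented edges and columns indexed by vertices, is \emph{$\kappa$-diffuse} if
\[
\sum_k|B_{ek}|\le1\ \text{ for all }e,\qquad
\E_e|B_{ek}|\le\nu_k\ \text{ for all }k,\qquad
|B_{ek}|\le\kappa\ \text{ for all }e,k .
\]
\end{definition}

\begin{theorem}\label{thm:diffuse}
For every integer $N\ge1$ there are constants $A_N\ge1$ and $a_N\in(0,1]$ such that the following holds for every $D\ge1$. Given a $D$-dispersed solution, one can compute in deterministic polynomial time an $(A_N/D)^N$-diffuse matrix $B$ with
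\[
\E_e\Big\langle u_e,\sum_kB_{ek}v_k\Big\rangle\ge a_N .
\]
\end{theorem}

Before proving it, we derive the result without predictions.

\begin{proof}[Proof of Theorem~\ref{thm:plain}]
Take $N\ge16/\delta$ and $D=A_N(2n/a_N)^{1/N}$. For any $(A_N/D)^N$-diffuse matrix, the left side of the inequality in Theorem~\ref{thm:diffuse} is at most $n(A_N/D)^N=a_N/2$. So no solution is $D$-dispersed. By Theorem~\ref{thm:round}, an optimal solution has gain $\Omega_N(n^{-16/N})$. Its value is at least $\OPT$, and $\OPT\le1$.
\end{proof}

For the rest of the section we fix $N$ and a $D$-dispersed solution.

\subsection{Alternating Projections on One Edge}

Suppose that each vertex $i$ carries a subspace $E_i$ containing $v_i$, with orthogonal projection $\Pi_i$. For $e=(i,j)$, the \emph{pivot} at step $s$ is $p_s(e)=i$ for even $s$ and $p_s(e)=j$ for odd $s$. Define
\[
F_0(e)=v_j,\qquad F_{s+1}(e)=\Pi_{p_s(e)}F_s(e).
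\]
Given $\tau>0$, we say that an even index $s$ is \emph{marked} for $e$ if $|\ip{u_e}{F_s(e)}|\ge2\tau$.

\begin{lemma}\label{lem:marked}
There are $L\ge1$ and $\tau\in(0,1]$, depending only on $N$, with the following property. For every choice of the subspaces, a random edge has at least $N+1$ marked indices $s\le L$ with probability at least $1/25$.
\end{lemma}

\begin{proof}
Let $\eta=1/200$. For each integer $a\ge1$ there is an integer $b\ge1$ with $t(1-t^a)^{2b}\le\eta^2$ for all $t\in[0,1]$. Choose $N+1$ such pairs $(a,b)$, one after another, so that the intervals $[a,ab]$ are disjoint. Choose $L$ and $\tau$ so that $2ab\le L$ and $2^{b+1}\tau\le\eta$ for all these pairs.

Call $e=(i,j)$ \emph{poor} if it has at most $N$ marked indices up to $L$. For a poor edge there is a pair $(a,b)$ such that $2s$ is unmarked for every integer $s\in[a,ab]$. The operator $\Theta=\Pi_j\Pi_i\Pi_j$ satisfies $0\preceq\Theta\preceq I$ and $F_{2s}(e)=\Theta^sv_j$. Let
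\[
f_e=(I-\Theta^a)^bv_j\in E_j .
\]
By the choice of $b$, we have $\|\Pi_if_e\|^2=\ip{f_e}{\Theta f_e}\le\eta^2$. The binomial expansion and \eqref{eq:u} give $\ip{u_e}{f_e}\ge\|u_e\|^2-\eta$, and so
\[
\|f_e\|^2\ge2\ip{u_e}{f_e}-\|u_e\|^2\ge\|u_e\|^2-2\eta .
\]
Since $0\preceq(I-\Theta^a)^b\preceq I$, we have $\ip{f_e}{v_j-f_e}\ge0$. Hence $\|v_j-f_e\|^2\le1-\|u_e\|^2+2\eta$.

Suppose that both $e$ and $\bar e$ are poor, and write
\[
\ip{v_i}{v_j}=\ip{v_i-f_{\bar e}}{v_j-f_e}+\ip{f_{\bar e}}{v_j-f_e}+\ip{v_i}{f_e}.
\]
Each of the last two terms is at most $\eta$ in absolute value, because $v_j-f_e\in E_j$ and $v_i\in E_i$ have norm at most $1$. The first is bounded in absolute value by the mean of the two squared norms. Thus
\[
|r_e|+\tfrac12\big(\|u_e\|^2+\|u_{\bar e}\|^2\big)\le1+4\eta .
\]
On every edge the left side is at most $2$. Its expectation is at least $1.1$. Therefore $1.1\le1+4\eta+2\Pr[e\text{ is not poor}]$, which is the claim.
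\end{proof}

\subsection{Choosing the Subspaces}

We want the part of $F_s$ that is discarded at step $s$ to average out over the edges at the pivot. A vector valued function $h$ on oriented edges is \emph{$\lambda$-spread at step $s$} if
\[
\E_e\big[\ip{h(e)}{w}^2\ \big|\ p_s(e)=p\big]\le\lambda\|w\|^2
\quad\text{for all vertices $p$ and all vectors $w$.}
\]
By \eqref{eq:u}, the function $u$ is $1/D$-spread at every even step. The following regularity lemma is proved in Appendix~\ref{app:reg}.

\begin{lemma}\label{lem:reg}
For every integer $L\ge0$, every $\xi\in(0,1]$ and every non-decreasing function $\varphi$ from positive integers to positive integers, there is an $M$ with the following property. For any weighted graph and unit vectors $v_i$, one can compute in polynomial time an integer $m\le M$, subspaces $E_i\ni v_i$ of dimension at most $m$, and functions $h_0,\dots,h_{L-1}$ such that for all $s<L$:
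\begin{enumerate}
\item $h_s$ is $1/\varphi(m)$-spread at step $s$;
\item $\E_e\|F_s(e)-F_{s+1}(e)-h_s(e)\|\le\xi$.
\end{enumerate}
\end{lemma}

\subsection{The Random Walk}

\begin{proof}[Proof of Theorem~\ref{thm:diffuse}]
Take $L,\tau$ from Lemma~\ref{lem:marked}, and set
\[
\beta=\frac{2^{-L-1}}{25},\qquad \xi=\frac{\beta\tau}{12(N+1)L},\qquad
Q(m)=2\big\lceil2\sqrt m/\xi\big\rceil^m,\qquad \varphi(m)=\big\lceil Q(m)/\xi^2\big\rceil .
\]
Apply Lemma~\ref{lem:reg}, and write $Q=Q(m)$. Note that $Q\le Q(M)$, which depends only on $N$. By Lemma~\ref{lem:marked} and the pigeonhole principle, there are a set $S$ of $N+1$ even indices up to $L$ and a set $\mathcal R$ of oriented edges with $\mu(\mathcal R)\ge\beta$, such that every $s\in S$ is marked for every $e\in\mathcal R$. Let $s^*=\max S$ and $S'=S\setminus\{s^*\}$.

\paragraph{The walk.} For each vertex $p$, use a grid to divide the unit ball of $E_p$ into at most $Q/2$ cells of diameter at most $\xi$. For $s<L$, put two oriented edges in the same \emph{$s$-class} if
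\begin{itemize}
\item they have the same pivot at step $s$,
\item their vectors $F_{s+1}$ lie in the same cell, and
\item both or neither of them belong to $\mathcal R$.
\end{itemize}
There are at most $Q$ classes for each pivot. Let $\omega_s(e)$ be the probability of the $s$-class of $e$, conditioned on its pivot. Then
\begin{equation}\label{eq:classes}
\E_e[1/\omega_s(e)]\le Q .
\end{equation}
Draw $e_0$ from $\mu$. Given $e_s$, draw $e_{s+1}$ from $\mu$ conditioned on the $s$-class of $e_s$. Let $K$ be the second endpoint of $e_0$, so that $F_0(e_0)=v_K$.

Every $e_s$ has distribution $\mu$, and the walk never enters or leaves $\mathcal R$. Each step is reversible. So, given $e_{s+1},\dots,e_L$, the edge $e_s$ has distribution $\mu$ conditioned on the $s$-class of $e_{s+1}$. Suppose that $h$ is $\lambda$-spread at step $s$, and that $w$ is a vector of norm at most $1$ determined by $e_{s+1},\dots,e_L$. Then
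\begin{equation}\label{eq:back}
\E\big[\ip{h(e_s)}{w}^2\ \big|\ e_{s+1},\dots,e_L\big]\le\frac\lambda{\omega_s(e_{s+1})} .
\end{equation}

\paragraph{The walk simulates the projections.} For $s\le L$,
\[
v_K-F_s(e_s)=\sum_{t<s}\big(F_t(e_t)-F_{t+1}(e_t)\big)+\sum_{t<s}\big(F_{t+1}(e_t)-F_{t+1}(e_{t+1})\big).
\]
Each term of the second sum has norm at most $\xi$. Each term of the first sum is within expected distance $\xi$ of $h_t(e_t)$. By \eqref{eq:back} and \eqref{eq:classes}, for $t<s$ we have $\E\ip{h_t(e_t)}{u_{e_s}}^2\le Q/\varphi(m)\le\xi^2$. Hence
\[
\E\,\big|\ip{u_{e_s}}{v_K-F_s(e_s)}\big|\le3L\xi .
\]
By Markov's inequality, these inner products are at most $\tau$ in absolute value for all $s\in S$, except with probability $3(N+1)L\xi/\tau=\beta/4$. When this holds and $e_0\in\mathcal R$, we have $|\ip{u_{e_s}}{v_K}|\ge\tau$ for all $s\in S$.

Let $\omega=\beta/(4NQ)$. By \eqref{eq:classes}, we have $\omega_s(e_s)\ge\omega$ for all $s\in S'$, except with probability $\beta/4$. So the event
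\[
\mathcal G=\Big\{|\ip{u_{e_s}}{v_K}|\ge\tau\text{ for all }s\in S,\ \text{ and }\ \omega_s(e_s)\ge\omega\text{ for all }s\in S'\Big\}
\]
has probability at least $\beta/2$.

\paragraph{The matrix.} Define
\[
B_{ek}=\sgn\ip{u_e}{v_k}\cdot\Pr[\,\mathcal G\text{ and }K=k\mid e_{s^*}=e\,].
\]
Once $K=k$ is fixed, each condition in $\mathcal G$ involves only one edge of the walk. So $B$ can be computed by dynamic programming. Clearly $\sum_k|B_{ek}|\le1$ and $\E_e|B_{ek}|\le\Pr[K=k]=\nu_k$. Moreover,
\[
\E_e\Big\langle u_e,\sum_kB_{ek}v_k\Big\rangle=\E\big[\mathbf 1_{\mathcal G}\,|\ip{u_{e_{s^*}}}{v_K}|\big]\ge\frac{\tau\beta}2=:a_N .
\]

It remains to bound the entries. Fix a vertex $k$. For $s\in S'$, let $\mathcal A_s$ be the event that $\omega_s(e_s)\ge\omega$ and $|\ip{u_{e_s}}{v_k}|\ge\tau$. This event depends only on $e_s$. Apply \eqref{eq:back} to $h=u$ and the fixed vector $w=v_k$. Since $\omega_s(e_s)=\omega_s(e_{s+1})$, Markov's inequality gives
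\[
\Pr[\mathcal A_s\mid e_{s+1},\dots,e_L]\le\frac1{D\tau^2\omega}.
\]
If $\mathcal G$ holds and $K=k$, then all $N$ events $\mathcal A_s$ hold. Exposing the walk backwards from $e_{s^*}$, we conclude that $|B_{ek}|\le(D\tau^2\omega)^{-N}$. The theorem follows with $A_N=4NQ(M)/(\beta\tau^2)$.
\end{proof}

\section{Max-Cut with Noisy Predictions}\label{sec:pred}

In this section we combine Theorems~\ref{thm:round} and~\ref{thm:diffuse} with the predictions and prove Theorem~\ref{thm:main}.

\subsection{Parameters and Basics}

If $\eps<1/n$, then Theorem~\ref{thm:main} follows from Theorem~\ref{thm:plain}. So we assume that $\eps\ge1/n$. Take $N\ge32/\delta$, and set
\[
\zeta=\frac{a_N^2}{16},\qquad R=\lceil1/\zeta\rceil,\qquad b=\frac{2\eps}R,\qquad
D=\max\Big\{\frac4{a_N^2},\ \frac{A_N}{(\zeta b^2)^{1/N}}\Big\},\qquad \Delta=c_0D^{-16}.
\]
Then $\Delta=\Omega_\delta(\eps^\delta)$, and the matrices given by Theorem~\ref{thm:diffuse} are $\zeta b^2$-diffuse.

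The algorithm has $R$ phases, and each needs fresh predictions. The next lemma supplies them. Its proof is in Appendix~\ref{app:copies}.

\begin{lemma}\label{lem:copies}
From $\eps$-noisy predictions one can generate $Y^{(1)},\dots,Y^{(R)}\in\{\pm1\}^n$ whose $nR$ coordinates are independent and satisfy $\E\,Y_i^{(p)}=b\,x_i^*$.
\end{lemma}

We write $\|\cdot\|_\nu$ and $\|\cdot\|_\mu$ for the $L^2$ norms on vertices and on oriented edges. A diffuse matrix is a contraction from $L^2(\nu)$ to $L^2(\mu)$, since
\[
\|Bf\|_\mu^2\le\E_e\sum_k|B_{ek}|f_k^2\le\|f\|_\nu^2 .
\]
We write $B^*$ for its adjoint. A dispersed solution is undecided about $Bx$, in the following sense.

\begin{lemma}\label{lem:far}
Let $B$ be the matrix that Theorem~\ref{thm:diffuse} gives for a $D$-dispersed solution $\pE$. Then $\pE\,\|B(x-y)\|_\mu^2\ge4\zeta$ for every $y\in[-1,1]^n$.
\end{lemma}

\begin{proof}
Let $w_e=\sum_kB_{ek}(v_k-y_kv_0)$, so that the left side equals $\E_e\|w_e\|^2$. We have $|(By)_e|\le1$, and \eqref{eq:u} gives $\E_e|\ip{u_e}{v_0}|\le D^{-1/2}\le a_N/2$. Hence $\E_e\ip{u_e}{w_e}\ge a_N/2$. Since $\|u_e\|\le1$, we get $\E_e\|w_e\|^2\ge a_N^2/4$.
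\end{proof}

\subsection{The Algorithm}

We identify a solution with the vector of its values on the $d=O(n^4)$ multilinear monomials of degree at most $4$. Let $\mathcal K_\vartheta\subseteq[-1,1]^d$ be the closed convex set of solutions of value at least $\vartheta$. Put $\lambda=\zeta/16$ and $J=\lceil64d/\zeta^2\rceil$.

We run the following procedure for every multiple $\vartheta\in[0,1]$ of $\Delta/4$ with $\mathcal K_\vartheta\neq\emptyset$, and output the best cut found. The procedure keeps an estimate $y\in[-1,1]^n$ of $x^*$, which is initially $0$. Phase $p$, for $p=1,\dots,R$, has two steps.
\begin{enumerate}
\item Start from a fixed point $\pE_1\in\mathcal K_\vartheta$. For $t=1,\dots,J$:
\begin{enumerate}
\item If $\pE_t$ is not $D$-dispersed, round it as in Section~\ref{sec:round} and end the procedure.
\item Otherwise compute $B_t$ by Theorem~\ref{thm:diffuse}. Let $q_t\in\mathbb R^d$ be the coefficient vector of the polynomial $\|B_t(x-y)\|_\mu^2$. Let $\pE_{t+1}$ be the Euclidean projection of $\pE_t-\lambda q_t$ onto $\mathcal K_\vartheta$.
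\end{enumerate}
\item Let $P=\frac1J\sum_tB_t^*B_t$. Replace $y$ by $y+P(Y^{(p)}/b-y)$, and truncate each coordinate to $[-1,1]$.
\end{enumerate}
If all $R$ phases are completed, the procedure rounds an arbitrary point of $\mathcal K_\vartheta$. Since $1/\Delta=O_\delta(n^{32/N})$, the total running time is polynomial.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the run with $\OPT-\Delta/4<\vartheta\le\OPT$. Evaluation at $x^*$ is a point $\pE^*$ of $\mathcal K_\vartheta$. We show that a completed phase decreases $\|x^*-y\|_\nu^2$ by at least $2\zeta$ in expectation.

Condition on $Y^{(1)},\dots,Y^{(p-1)}$. This determines $y$ and all of Step 1 in phase $p$. Suppose that the phase reaches Step 2. The coefficients of each polynomial $(B_t(x-y))_e$ have total absolute value at most $2$, so $\|q_t\|_2\le\|q_t\|_1\le4$. Projection onto $\mathcal K_\vartheta$ does not increase the distance to $\pE^*$. Therefore
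\[
\|\pE_{t+1}-\pE^*\|_2^2\le\|\pE_t-\pE^*\|_2^2-2\lambda\ip{q_t}{\pE_t-\pE^*}+16\lambda^2 .
\]
Summing over $t$ gives
\[
\frac1J\sum_t\ip{q_t}{\pE_t-\pE^*}\le\frac{2d}{\lambda J}+8\lambda\le\zeta .
\]
By Lemma~\ref{lem:far}, $\ip{q_t}{\pE_t}\ge4\zeta$ for every $t$. With $f=x^*-y$, we obtain
\begin{equation}\label{eq:progress}
\ip{f}{Pf}_\nu=\frac1J\sum_t\|B_tf\|_\mu^2=\frac1J\sum_t\ip{q_t}{\pE^*}\ge3\zeta .
\end{equation}

The noise $\chi=Y^{(p)}/b-x^*$ is independent of the conditioning. Its coordinates are independent, with mean $0$ and variance at most $1/b^2$. Each $B_t$ is $\zeta b^2$-diffuse, so
\[
\E\|B_t\chi\|_\mu^2\le\frac1{b^2}\,\E_e\sum_k(B_t)_{ek}^2\le\zeta .
\]
Before truncation, the new error is $(I-P)f-P\chi$, and truncation can only decrease its norm. Since $0\preceq P\preceq I$ on $L^2(\nu)$, inequality \eqref{eq:progress} gives
\[
\E\|(I-P)f-P\chi\|_\nu^2\le\|f\|_\nu^2-\ip{f}{Pf}_\nu+\E\ip{\chi}{P\chi}_\nu\le\|f\|_\nu^2-2\zeta .
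\]

The squared error starts at $1$ and is never negative. So the expected number of completed phases is at most $1/(2\zeta)$, and all $R$ phases are completed with probability at most $\frac12$. In every other case the procedure rounds a solution that is not $D$-dispersed. By Theorem~\ref{thm:round}, that solution has gain at least $\Delta$. Every solution has non-negative gain, so the expected value of the output is at least
\[
\alpha\vartheta+\frac\Delta2\ \ge\ \alpha\,\OPT+\frac\Delta4\ \ge\ \Big(\alpha+\frac\Delta4\Big)\OPT .
\]
Since $\Delta=\Omega_\delta(\eps^\delta)$, the theorem follows.
\end{proof}

\appendix

\section{Omitted Proofs from Section~\ref{sec:walk}}\label{app:reg}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
We use induction on $L$, for all $\xi$ and $\varphi$ at once. For $L=0$, take $m=1$ and let $E_i$ be the span of $v_i$.

Assume the lemma for $L$, and let $\xi,\varphi$ be given. For a positive integer $m$, define $m_0=m$ and $m_{l+1}=m_l+\varphi(m_l)$. Let $H=\lceil4/\xi^2\rceil$ and $m^+=m_H$. Then $m^+$ is a non-decreasing function of $m$. Apply the lemma for $L$ with
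\[
\xi'=\frac\xi{4L+2},\qquad \varphi'(m)=\Big\lceil\frac{m^+\varphi(m^+)}{\xi'^2}\Big\rceil .
\]
We obtain $m$, subspaces $E_p$, their sequence $F_s$, and functions $h_0,\dots,h_{L-1}$.

For each vertex $p$ let $C_p=\E_e[F_L(e)F_L(e)^\top\mid p_L(e)=p]$. This matrix has trace at most $1$. Put $E_p^{(0)}=E_p$. Obtain $E_p^{(l+1)}$ from $E_p^{(l)}$ by adding the eigenspaces of $C_p$ with eigenvalue greater than $1/\varphi(m_l)$. Then $\dim E_p^{(l)}\le m_l$. Let $\Pi_p^{(l)}$ be the corresponding projections. The subspaces are nested, so the numbers
\[
\E_e\big\|\big(\Pi^{(l+1)}_{p_L(e)}-\Pi^{(l)}_{p_L(e)}\big)F_L(e)\big\|^2,\qquad 0\le l<H,
\]
sum to at most $1$. Choose an $l$ for which this number is at most $\xi^2/4$. Set
\[
m'=m_l,\qquad E_p'=E_p^{(l)},\qquad h_L(e)=\big(I-\Pi_{p_L(e)}^{(l+1)}\big)F_L(e).
\]
We claim that $m'$, the subspaces $E'_p$ and the functions $h_0,\dots,h_L$ satisfy the lemma for $L+1$. Note that $m'\le m^+$ is bounded in terms of $L,\xi,\varphi$.

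For every $w$, the vector $(I-\Pi_p^{(l+1)})w$ is orthogonal to the eigenspaces of $C_p$ with eigenvalue greater than $1/\varphi(m')$. So $h_L$ is $1/\varphi(m')$-spread at step $L$. The earlier functions $h_s$ also satisfy the first property, because $\varphi'(m)\ge\varphi(m')$.

For the second property, let $\Pi'_p$ and $F'_s$ be defined from the new subspaces. Fix $s<L$. We suppress $e$ and write $p=p_s(e)$. Since $F_{s+1}\in E_p\subseteq E'_p$, we have $\Pi'_pF_s-F_{s+1}=\Pi'_p(F_s-F_{s+1})$. Summing the spread condition over an orthonormal basis of $E'_p$ gives $\E_e\|\Pi'_ph_s\|^2\le m'/\varphi'(m)\le\xi'^2$. Hence $\E_e\|\Pi'_pF_s-F_{s+1}\|\le2\xi'$. Projections are contractions and $F'_0=F_0$, so
\[
\E_e\|F'_s-F_s\|\le2s\xi'\qquad\text{for all }s\le L .
\]
For $s<L$ it follows that $\E_e\|F'_s-F'_{s+1}-h_s\|\le(4L+1)\xi'\le\xi$. For $s=L$ we have $F'_L-F'_{L+1}=(I-\Pi'_p)F'_L$. This is within expected distance $2L\xi'$ of $(I-\Pi'_p)F_L$. By the choice of $l$, the latter is within expected distance $\xi/2$ of $h_L$. The total is at most $\xi$.
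\end{proof}

\section{Omitted Proofs from Section~\ref{sec:pred}}\label{app:copies}

\begin{proof}[Proof of Lemma~\ref{lem:copies}]
Let $P_+$ and $P_-$ be the distributions of $R$ independent signs with mean $b$ and $-b$, respectively. Here $b<1$, since $R\ge16$. For $a\in\{\pm1\}$ define
\[
P'_a=\frac{P_++P_-}2+a\,\frac{P_+-P_-}{4\eps}.
\]
At every point of $\{\pm1\}^R$, the subadditivity of $\tanh$ on $[0,\infty)$ gives
\[
\frac{|P_+-P_-|}{P_++P_-}\le\tanh\big(R\tanh^{-1}b\big)\le Rb=2\eps .
\]
So $P'_a$ is a probability distribution. Independently for each vertex $i$, draw $(Y_i^{(1)},\dots,Y_i^{(R)})$ from $P'_{Y_i}$. Since $\E\,Y_i=2\eps x_i^*$, this tuple has distribution $P_+$ if $x_i^*=1$ and $P_-$ if $x_i^*=-1$. The tuples of different vertices are independent because the $Y_i$ are.
\end{proof}

\end{document}
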